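\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\BZ{\mathbb Z}
\def\BC{\mathbb C}
\def\BF{\mathbb F}
\def\calT{\mathcal T}
\def\SL{\mathrm{SL}}

\begin{document}

\title{The 1-loop polynomial and the cusp triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ideal triangulations, Ptolemy assignments, face-matrices, Pachner moves,
1-loop polynomial, torsion polynomials.}

\begin{abstract}
Garoufalidis and Yoon attached a 1-loop polynomial to a Ptolemy assignment on an
ideal triangulation and proved that 2--3 Pachner moves preserve it. We give a short
proof of their theorem by reading the face equations on the cusp triangulation, where
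the move flips three diagonals. The same point of view places their face-matrix in a
short exact sequence, and shows that the 1-loop polynomial equals the $\BC^2$-torsion
polynomial, as they conjectured.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

\section{Introduction}

\subsection{Overview}

In their study of $\mathrm{OSp}_{2|1}(\BC)$-representations of 3-manifold groups,
Garoufalidis and Yoon~\cite{GY} found a system of linear equations whose unknowns sit
on the faces of an ideal triangulation $\calT$ and whose coefficients come from a
Ptolemy assignment $c$. Its normalized determinant is the 1-loop polynomial
$\delta_{\calT,c,2}(t)$. Their main theorem~\cite[Thm.3.4]{GY} states that this
polynomial is invariant under 2--3 Pachner moves.

Each of these equations is a sum of weights around a triangle of the cusp
triangulation, that is, of the triangulation that $\calT$ induces on the boundary of
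the manifold. We use this fact as follows.
\begin{itemize}
\item[(a)]
We reprove the invariance theorem; see Theorem~\ref{thm.23}. A 2--3 move flips the
diagonals of three quadrilaterals on the cusp, and the sum of the weights around a
quadrilateral does not involve its diagonal. These three sums are a common factor of
the determinants before and after the move.
\item[(b)]
We deduce the $(m,l)$-deformed version, which is the one that applies to the geometric
representation, by rescaling the variables; see Theorem~\ref{thm.23def}.
\item[(c)]
For orientable manifolds with toroidal boundary we prove that the 1-loop polynomial
equals the $\BC^2$-torsion polynomial, as predicted by~\cite[Conj.3.7, 3.10]{GY}; see
Theorems~\ref{thm.tor} and~\ref{thm.tordef}. This gives a second proof of invariance,
in which no move appears.
\end{itemize}
Parts (a) and (b) are elementary and rely on no other result. Part (c) does not use
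Theorems~\ref{thm.23} and~\ref{thm.23def}, and needs only the standard properties of
torsion listed in Section~\ref{sub.torsion}.

\subsection{Earlier work}

The face equations are derived in~\cite[Sec.2.4]{GY} as cocycle conditions on cusp
triangles, but the invariance proof given there does not exploit this. It row-reduces
a block of four rows and a block of six rows, and matches the results through three
further linear identities. Here both reductions come from one telescoping identity,
Equation~\eqref{eq.flip}, and a single coefficient is left to compute.

For $c_{ij}=\zeta_i-\zeta_j$, the 2-form $\omega_\Delta$ used below is, up to
conventions, a Grassmann weight of Bel'kov and Korepanov~\cite{BK}, and the local
content of Theorem~\ref{thm.23} is their pentagon equation. Korepanov and
Sadykov~\cite{KS} derive such equations from orthogonal operators on spaces of linear
relations. Those spaces, and the vectors $r_f$ of Section~\ref{sub.exact}, already
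appear in their paper.

The equality in (c) was proved by Dunfield, Garoufalidis and Yoon~\cite{DGY} for
layered triangulations of fibered manifolds and irreducible representations. The
closest precedent for our proof of (c) is the work of Ming and Wu~\cite{MW}, following
Siejakowski~\cite{Si}, on the \emph{adjoint} torsion and the gluing equations. They
compare the twisted chain complex with a rank one complex on the boundary and apply
the multiplicativity of torsion. Section~\ref{sec.torsion} has the same strategy, for
the representation $\BC^2$ and the face equations.

\section{Invariance of the 1-loop polynomial}
\label{sec.inv}

\subsection{Face equations}

In this section $M$ is a compact connected 3-manifold with non-empty boundary,
$\alpha:\pi_1(M)\to\BZ$ is a nonzero homomorphism, and $\calT$ is an ideal
triangulation of $M$ with $N$ tetrahedra, hence $2N$ faces. We write
$\widetilde\calT$ for its lift to the universal cover, $\BF$ for the field $\BC(t)$,
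and $\doteq$ for equality up to a factor $\pm t^n$.

A \emph{Ptolemy assignment} gives each oriented edge $e$ of $\calT$ a number
$c(e)\in\BC^*$, so that $c(-e)=-c(e)$ and, with $c_{ij}=c([i,j])$,
\begin{equation}
\label{eq.ptolemy}
c_{ai}c_{jk}+c_{aj}c_{ki}+c_{ak}c_{ij}=0
\end{equation}
in every tetrahedron with vertices $a,i,j,k$. Permuting the vertices changes the
left-hand side only by a sign.

Let $W$ be the $\BF$-vector space generated by symbols $\theta_f$, one for each
unoriented face $f$ of $\widetilde\calT$, subject to
$\theta_{\gamma f}=t^{\alpha(\gamma)}\theta_f$ for $\gamma\in\pi_1(M)$. Choosing a
lift of each face of $\calT$ gives a basis $\theta_1,\dots,\theta_{2N}$. The
\emph{face equation} at the vertex $a$ of a tetrahedron $\Delta=[a,i,j,k]$ of
$\widetilde\calT$ is the vector
\begin{equation}
\label{eq.face}
E^a_{ijk}=c_{ij}\theta_{aij}+c_{jk}\theta_{ajk}+c_{ki}\theta_{aki}\in W\,.
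\end{equation}
It is alternating in $i,j,k$, and we write $E^a$ when its sign is immaterial.
In~\cite{GY} it is called $E_{\Delta,f_a}$, after the face $f_a$ opposite to $a$. The
cusp triangle at $a$ has corners $i,j,k$. If its side from $i$ to $j$ is given the
weight $c_{ij}\theta_{aij}$, then $E^a_{ijk}$ is the sum of the weights around it.

\subsection{The 1-loop polynomial}

For each tetrahedron $\Delta$ of $\calT$ choose a lift and an edge $e_\Delta$, and
keep the face equations at the two vertices not on $e_\Delta$. These $2N$ vectors are
the rows of the \emph{face-matrix} $F_c(t)$.

\begin{definition}[\cite{GY}]
The \emph{1-loop polynomial} is
\begin{equation}
\label{eq.delta}
\delta_{\calT,c,2}(t)=\frac{\det F_c(t)}{\prod_e c(e)\,\prod_\Delta c(e_\Delta)}\,,
\end{equation}
where $e$ and $\Delta$ run over the edges and the tetrahedra of $\calT$. The choices
of lifts, orderings and edge orientations affect it by a factor $\pm t^n$.
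\end{definition}

If $\Delta=[a,i,j,k]$ and $e_\Delta=[a,k]$, put
$\omega_\Delta=E^i\wedge E^j/c_{ak}\in\Lambda^2W$. Then~\eqref{eq.delta} reads
\begin{equation}
\label{eq.wedge}
\bigwedge_\Delta\omega_\Delta
=\pm\,\delta_{\calT,c,2}(t)\Big(\prod_e c(e)\Big)\,
\theta_1\wedge\dots\wedge\theta_{2N}\,.
\end{equation}
The following lemma recovers~\cite[Lem.2.3, 3.3]{GY} in the form that we need.

\begin{lemma}
\label{lem.rel}
In every tetrahedron $\Delta=[a,i,j,k]$ we have
\begin{equation}
\label{eq.rel}
c_{ai}E^i_{ajk}+c_{aj}E^j_{aki}+c_{ak}E^k_{aij}=0\,.
\end{equation}
Up to sign, $\omega_\Delta$ and $\delta_{\calT,c,2}(t)$ are independent of $e_\Delta$.
\end{lemma}

\begin{proof}
In~\eqref{eq.rel} the coefficient of $\theta_{ijk}$ vanishes by~\eqref{eq.ptolemy}.
That of $\theta_{aij}$ is $c_{ai}c_{aj}+c_{aj}c_{ia}=0$, and the other two follow by
cyclic symmetry. Wedging~\eqref{eq.rel} with $E^i$ gives
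$E^i\wedge E^j/c_{ak}=\pm E^i\wedge E^k/c_{aj}$. So adjacent edges, and hence all
edges, give the same $\pm\omega_\Delta$.
\end{proof}

\subsection{2--3 moves}

\begin{theorem}[{\cite[Thm.3.4]{GY}}]
\label{thm.23}
Let $\calT'$ be obtained from $\calT$ by a 2--3 move, and let $c$ and $c'$ be Ptolemy
assignments on $\calT$ and $\calT'$ that agree on the common edges. Then
$\delta_{\calT,c,2}(t)\doteq\delta_{\calT',c',2}(t)$.
\end{theorem}

\begin{proof}
The move replaces the tetrahedra $0234$, $1234$ of a bipyramid by $0123$, $0134$,
$0142$. We lift all five to one lift of the bipyramid, make the same choices for
$\calT$ and $\calT'$ elsewhere, and write $c$ for both assignments. Let $U$ be the
span of the $2N-1$ faces common to $\calT$ and $\calT'$. The remaining faces are $234$
in $\calT$, and $012$, $013$, $014$ in $\calT'$.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.15]
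\foreach \x in {0,4.4}{
  \draw (\x,-1) node[below]{$0$} -- (\x+1,0) node[right]{$j$}
     -- (\x,1) node[above]{$1$} -- (\x-1,0) node[left]{$k$} -- cycle;}
\draw (-1,0) -- (1,0);
\draw (4.4,-1) -- (4.4,1);
\node at (0,-0.38) {$A_i$};
\node at (0,0.38) {$B_i$};
\node at (4.78,0) {$P_i$};
\node at (4.02,0) {$Q_i$};
\draw[->] (1.8,0) -- (2.6,0);
\end{tikzpicture}
\caption{The 2--3 move seen from a vertex $i\in\{2,3,4\}$.}
\label{fig.flip}
\end{figure}

For each cyclic permutation $(i,j,k)$ of $(2,3,4)$, the face equations at $i$ are
$A_i=E^i_{0jk}$, $B_i=E^i_{1jk}$ before the move, and $P_i=E^i_{01j}$, $Q_i=E^i_{01k}$
after it. Summing the weights around the quadrilateral of Figure~\ref{fig.flip} gives
\begin{equation}
\label{eq.flip}
D_i:=c_{0j}\theta_{0ij}+c_{j1}\theta_{1ij}+c_{1k}\theta_{1ik}+c_{k0}\theta_{0ik}
=A_i-B_i=Q_i-P_i\,.
\end{equation}
Put $D=D_2\wedge D_3\wedge D_4\in\Lambda^3U$.

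In the three new tetrahedra take $e_\Delta=[0,1]$. Their six rows are the $P_i$ and
the $Q_i$, and $P_i\wedge Q_i=P_i\wedge D_i$. Hence
\begin{equation}
\label{eq.three}
\omega_{0123}\wedge\omega_{0134}\wedge\omega_{0142}
=\pm\frac{P_2}{c_{01}}\wedge\frac{P_3}{c_{01}}\wedge\frac{P_4}{c_{01}}\wedge D\,.
\end{equation}

In the two old tetrahedra take $e_\Delta=[0,4]$ and $[1,4]$, so that the rows are
$A_2,A_3,B_2,B_3$. By~\eqref{eq.rel} we have $\sum_i c_{0i}A_i=\sum_i c_{1i}B_i=0$.
Modulo $A_2,D_2,D_3$ we have $B_2\equiv0$ and $B_3\equiv A_3$, and therefore
\[
D_4=A_4-B_4\equiv\Big(\frac{c_{13}}{c_{14}}-\frac{c_{03}}{c_{04}}\Big)A_3
=-\frac{c_{01}c_{34}}{c_{04}c_{14}}\,A_3
\]
by the Ptolemy equation of $0134$. Hence
\begin{equation}
\label{eq.two}
\omega_{0234}\wedge\omega_{1234}
=\pm\frac{A_2\wedge D_2\wedge D_3\wedge A_3}{c_{04}c_{14}}
=\pm\frac1{c_{01}}\cdot\frac{A_2}{c_{34}}\wedge D\,.
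\end{equation}

Multiply~\eqref{eq.three} and~\eqref{eq.two} by the product $\Omega\in\Lambda^{2N-4}U$
of the forms $\omega_\Delta$ of the other tetrahedra. Since $D\wedge\Omega$ has top
degree in $U$, the factors in front of $D$ matter only modulo $U$. There they are the
remaining basis vectors: $P_i/c_{01}\equiv\theta_{01i}$ and
$A_2/c_{34}\equiv\theta_{234}$. Thus the move multiplies the coefficient
in~\eqref{eq.wedge} by $\pm c_{01}$. It also multiplies $\prod_e c(e)$ by $c_{01}$,
and the theorem follows.
\end{proof}

The proof never assumes that the six outer faces of the bipyramid are distinct in
$\calT$, so they may be glued to each other.

\subsection{$(m,l)$-deformation}
\label{sub.deform}

We now allow peripheral eigenvalues other than $1$. Fix a subgroup
$\Gamma\subset\BC^*$ and a $\Gamma$-valued 1-cocycle $\sigma$ on the cusp
triangulation. Let $\sigma^i_{jk}$ be its value on the side from $j$ to $k$ of the
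cusp triangle at $i$. In a tetrahedron $[0,1,2,3]$ put
$c^\sigma_{02}=c_{02}$, $c^\sigma_{13}=c_{13}$, $c^\sigma_{ji}=-c^\sigma_{ij}$ and
\[
c^\sigma_{01}=\frac{\sigma^0_{12}}{\sigma^3_{12}}c_{01},\quad
c^\sigma_{03}=\frac{\sigma^3_{01}}{\sigma^2_{01}}c_{03},\quad
c^\sigma_{12}=\frac{\sigma^1_{23}}{\sigma^0_{23}}c_{12},\quad
c^\sigma_{23}=\frac{\sigma^1_{03}}{\sigma^2_{03}}c_{23}\,.
\]
The $\sigma$-deformed Ptolemy and face equations of~\cite[Sec.2.7, 2.8]{GY}
are~\eqref{eq.ptolemy} and~\eqref{eq.face} with $c^\sigma$ in place of $c$, and with
the indices of each $\theta$ put in increasing order. The order matters because
$\theta_{ijk}$ is now only cyclically symmetric, with
$\theta_{jik}=\sigma^k_{ij}\sigma^i_{jk}\sigma^j_{ki}\,\theta_{ijk}$. The 1-loop
polynomial is given by~\eqref{eq.delta} with the resulting matrix $F^\sigma_c(t)$ and
with $c^\sigma(e_\Delta)$ in place of $c(e_\Delta)$. We write $\doteq_\Gamma$ for
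equality up to a factor $\pm g\,t^n$ with $g\in\Gamma$.

Within one tetrahedron $\sigma$ is a coboundary, that is,
$\sigma^i_{jk}=s_{ik}/s_{ij}$ for some $s_{ij}\in\Gamma$. Put
\begin{equation}
\label{eq.hat}
\hat c_{ij}=\frac{c_{ij}}{s_{ij}s_{ji}},\qquad
\hat\theta_{ijk}=\nu_{ijk}\theta_{ijk},\qquad \nu_{ijk}=s_{ji}s_{kj}s_{ik}\,.
\end{equation}

\begin{lemma}
\label{lem.gauge}
Let $c$ be a $\sigma$-deformed Ptolemy assignment. Then $\hat\theta_{ijk}$ is
symmetric in its indices, and $\hat c$ satisfies~\eqref{eq.ptolemy}. The deformed face
equation at $a$ is $\mu_a\hat E^a$, where $\mu_a\in\Gamma$ and $\hat E^a$
is~\eqref{eq.face} written with $\hat c$ and $\hat\theta$.
\end{lemma}

\begin{proof}
The first claim holds because
$\sigma^k_{ij}\sigma^i_{jk}\sigma^j_{ki}=\nu_{ijk}/\nu_{jik}$. The ratios
$b_{ij}=c^\sigma_{ij}/\hat c_{ij}$ are
\begin{align*}
b_{01}&=s_{02}s_{10}s_{31}/s_{32}, & b_{02}&=s_{02}s_{20}, &
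b_{03}&=s_{03}s_{20}s_{31}/s_{21},\\
b_{23}&=s_{13}s_{20}s_{32}/s_{10}, & b_{13}&=s_{13}s_{31}, &
b_{12}&=s_{02}s_{13}s_{21}/s_{03}.
\end{align*}
The three columns have the same product, which gives the second claim. For the third,
let $\mu_a=s_{a+1,a-1}/(s_{a+1,a}\,s_{a,a-1})$, with indices modulo $4$. The table
shows that $b_{ij}=\mu_a\nu_f$, where $f$ is the face $\{a,i,j\}$ in increasing order.
\end{proof}

\begin{theorem}
\label{thm.23def}
Up to $\doteq_\Gamma$, the deformed 1-loop polynomial is independent of the edges
$e_\Delta$. If $\calT'$ is obtained from $\calT$ by a 2--3 move, and $(\sigma,c)$ and
$(\sigma',c')$ agree on the common cells, then
$\delta_{\calT,c,2}(t)\doteq_\Gamma\delta_{\calT',c',2}(t)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem.gauge}, each deformed $\omega_\Delta$ is a $\Gamma$-multiple of the
undeformed form built from $\hat c$ and $\hat\theta$. So Lemma~\ref{lem.rel} gives the
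first claim. At each vertex $i$ of the bipyramid the cusp triangles form a disk, on
whose boundary $\sigma$ and $\sigma'$ agree. For $\calT$ this disk has no interior
vertex, so a primitive $j\mapsto s_{ij}$ of $\sigma'$ on the disk is also a primitive
of $\sigma$. Thus one rescaling~\eqref{eq.hat} serves all five tetrahedra, and the
proof of Theorem~\ref{thm.23} applies to $\hat c$ and $\hat\theta$.
\end{proof}

The cases $\Gamma=\BC^*$ and $\Gamma=\{\pm1\}$ are the ones considered
in~\cite[Sec.3.4]{GY}. The latter covers the lifts of the geometric representation.

\section{The 1-loop polynomial as a torsion}
\label{sec.torsion}

\subsection{The torsion polynomial}
\label{sub.torsion}

In this section $M$ is oriented and $\partial M$ is a union of tori, as in~\cite{DGY}.

A Ptolemy assignment $c$ determines a representation $\rho:\pi_1(M)\to\SL_2(\BC)$ and
a vector $v_i\in\BC^2$ for each ideal vertex $i$ of $\widetilde\calT$, such
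that~\cite{GTZ}
\begin{equation}
\label{eq.deco}
v_{\gamma i}=\rho(\gamma)v_i,\qquad c_{ij}=\det(v_i,v_j)\,.
\end{equation}
Indeed, by~\eqref{eq.ptolemy} the $c_{ij}$ of a tetrahedron are the minors of four
vectors, unique up to $\SL_2(\BC)$, and one develops these across the faces. The
holonomy around an edge $[i,j]$ fixes the basis $v_i,v_j$, so it is trivial.

Let $\gamma\in\pi_1(M)$ act on $V=\BF^2$ by $t^{\alpha(\gamma)}\rho(\gamma)$. Let
$C_*(M;V)$ be the coinvariants of $C_*(\widetilde M)\otimes V$, based by lifts of the
cells and the standard basis of $V$. The \emph{$\BC^2$-torsion polynomial}
$\tau_{M,\rho,2}(t)$ is the torsion of this complex if it is acyclic, and $0$
otherwise; see~\cite{DFJ}. Our convention is that an acyclic complex $C_1\to C_0$ with
matrix $A$ has torsion $1/\det A$. We use three standard facts~\cite{Mi,Tu}.
\begin{itemize}
\item[(T1)]
Torsion is invariant under subdivisions and collapses, up to sign and the choice of
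lifts.
\item[(T2)]
Let $0\to C'\to C\to C''\to0$ be an exact sequence of based acyclic complexes. Let
$J_q$ be the determinant of the map $C_q\to C'_q\oplus C''_q$ formed by any retraction
onto $C'_q$ and the projection. Then
$\tau(C')\tau(C'')=\pm\tau(C)\prod_qJ_q^{(-1)^{q+1}}$.
\item[(T3)]
A rank one local system on a torus with holonomies $(x,y)\ne(1,1)$ is acyclic, with
torsion $\pm x^my^n$. This is read off from the complex $\BF\to\BF^2\to\BF$ with maps
$(1-y,\,x-1)^T$ and $(x-1,\,y-1)$.
\end{itemize}

\subsection{An exact sequence}
\label{sub.exact}

Let $X\subset M$ be the spine dual to $\calT$. It has a cell $s^*$ of dimension $0$,
$1$ or $2$ for each tetrahedron, face or edge $s$, respectively. The cell structure of
$\partial M$ dual to the cusp triangulation has a cell $(s,i)$ of the same dimension
for each vertex $i$ of $s$. The manifold $M$ is the mapping cylinder of a map
$p:\partial M\to X$ that sends the open cell $(s,i)$ homeomorphically onto $s^*$. We
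orient $(s,i)$ by means of $p$. By (T1) the torsion polynomial can be computed on $X$.

The lines $\BF v_i\subset V$ form a rank one local system $L$ on $\partial M$. We base
$C_*(\partial M;L)$ by the chains $(s,i)\otimes v_i$, where $s$ runs over the chosen
lifts. The chain map $p_*:C_*(\partial M;L)\to C_*(X;V)$ is then the direct sum over
$s$ of the maps
\begin{equation}
\label{eq.sum}
(x_i)_{i\in s}\longmapsto\sum_{i\in s}x_iv_i\,.
\end{equation}
Any two of these $v_i$ form a basis of $V$, so $p_*$ is onto. Writing $K_*$ for its
kernel, we obtain an exact sequence
\begin{equation}
\label{eq.ses}
0\longrightarrow K_*\longrightarrow C_*(\partial M;L)
\xrightarrow{\ p_*\ }C_*(X;V)\longrightarrow0\,.
\end{equation}
This sequence accounts for all three factors in~\eqref{eq.delta}.

\begin{lemma}
\label{lem.kernel}
We have $K_2=0$. There are bases of $K_1$ and $K_0$ in which $\partial:K_1\to K_0$ has
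matrix $F_c(t)$ and
\[
J_2=\pm\prod_ec(e),\qquad J_1=\pm1,\qquad J_0=\pm\prod_\Delta c(e_\Delta)\,.
\]
\end{lemma}

\begin{proof}
For an edge $[i,j]$, the map~\eqref{eq.sum} is invertible with determinant $c_{ij}$.

For a face $f=[i,j,k]$, its kernel is spanned by $r_f=(c_{jk},c_{ki},c_{ij})$, since
$c_{jk}v_i+c_{ki}v_j+c_{ij}v_k=0$. With the retraction $x\mapsto(x_i/c_{jk})\,r_f$,
the face contributes $\det(v_j,v_k)/c_{jk}=1$ to $J_1$.

For a tetrahedron $\Delta=[a,i,j,k]$ with $e_\Delta=[a,k]$, we use $x_i,x_j$ as
coordinates on the kernel, and the retraction that preserves them. The tetrahedron
contributes $\pm\det(v_a,v_k)=\pm c(e_\Delta)$ to $J_0$.

It remains to compute $\partial$. Direct the edge $f^*$ into the tetrahedron that
induces the orientation $[i,j,k]$ on $f$. Reversing the orientation of $f$ reverses
$f^*$ and negates the three coordinates of $r_f$, so the chain $r_f$ depends only on
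the unoriented face. Label a tetrahedron $\Delta$ so that it induces the orientations
$[a,i,j]$, $[a,j,k]$, $[a,k,i]$ on its faces at $a$. Then $(\Delta,a)\otimes v_a$
occurs in $\partial r_{aij}$, $\partial r_{ajk}$, $\partial r_{aki}$ with coefficients
$c_{ij}$, $c_{jk}$, $c_{ki}$, and in $\partial r_f$ for no other face $f$ of
$\widetilde\calT$. In the coinvariants we have $r_f=t^{\alpha(\gamma)}r_{\gamma f}$.
So the row of $\partial$ indexed by $(\Delta,a)$ is $E^a_{ijk}$, including its powers
of $t$. Our coordinates on $K_0$ select the rows of $F_c(t)$, up to signs that we
absorb in the basis.
\end{proof}

\begin{theorem}
\label{thm.tor}
For every Ptolemy assignment $c$ on $\calT$ we have
$\delta_{\calT,c,2}(t)\doteq\tau_{M,\rho,2}(t)$.
\end{theorem}

\begin{proof}
Suppose first that $L$ is nontrivial on every boundary torus. Its holonomies are
powers of $t$, so by (T3) the middle complex of~\eqref{eq.ses} is acyclic with torsion
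$\pm t^n$. Thus $K_*$ is acyclic if and only if $C_*(X;V)$ is. If neither is, both
polynomials vanish. If both are, (T2) and Lemma~\ref{lem.kernel} give
\[
\frac{\tau_{M,\rho,2}(t)}{\det F_c(t)}\doteq\frac{J_1}{J_0J_2}
=\frac{\pm1}{\prod_ec(e)\prod_\Delta c(e_\Delta)}\,,
\]
as required.

If $L$ is trivial on some boundary torus, then $H_2(\partial M;L)$ and
$H_0(\partial M;L)$ are nonzero. The first injects into $H_2(X;V)$ because $K_2=0$,
so $\tau_{M,\rho,2}(t)=0$. The second is a quotient of $H_0(K_*)$, because
$t^{\alpha(\gamma)}\rho(\gamma)-1$ is invertible over $\BF$ when $\alpha(\gamma)\ne0$,
and so $H_0(X;V)=0$. Hence $\det F_c(t)=0$ as well.
\end{proof}

\subsection{$(m,l)$-deformation}

Let $c$ be a $\sigma$-deformed Ptolemy assignment. Its representation $\rho$ comes
with a $\rho$-equivariant family of vectors $v_{ij}\in\BC^2$, one for each end $i$ of
each edge $[i,j]$ of $\widetilde\calT$, such that
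\[
v_{ik}=\sigma^i_{jk}v_{ij},\qquad c_{ij}=\det(v_{ij},v_{ji})\,.
\]
These are the first columns of the frames defined by the natural cocycle of $c$;
see~\cite[Sec.2]{Yo}. One can also obtain them by developing as before, starting from
$v_{ij}=s_{ij}v_i$ with $\det(v_i,v_j)=\hat c_{ij}$ in each tetrahedron.

\begin{theorem}
\label{thm.tordef}
For every $\sigma$-deformed Ptolemy assignment $c$ on $\calT$ we have
$\delta_{\calT,c,2}(t)\doteq_\Gamma\tau_{M,\rho,2}(t)$.
\end{theorem}

\begin{proof}
For each ideal vertex $i$ of $\widetilde\calT$ let $v_i$ be one of the $v_{ij}$. Then
$v_{ij}=s_{ij}v_i$ with $s_{ij}\in\Gamma$, and $\det(v_i,v_j)=\hat c_{ij}$ in the
notation of~\eqref{eq.hat}. The lines $\BF v_i$ still form a local system $L$, now
with holonomies in $\Gamma\,t^{\BZ}$, and we have the sequence~\eqref{eq.ses}.

Repeat the proof of Lemma~\ref{lem.kernel} with $\hat c$ in place of $c$, but base
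$K_1$ by the chains $\nu_{ijk}r_{ijk}$. The term of this chain at $i$ is
$\det(v_{ji},v_{kj})\,v_{ik}$, and cyclically for $j$ and $k$. So it does not depend
on the choice of the $v_i$, and deck transformations act on it as before. In this
basis the rows of $\partial$ are the $\hat E^a$, expressed in the variables $\theta$.
By Lemma~\ref{lem.gauge} they are $\Gamma$-multiples of the rows of $F^\sigma_c(t)$.
The determinants $J_q$ and the torsion of $\partial M$ likewise change only by factors
in $\Gamma$. The proof of Theorem~\ref{thm.tor} now applies.
\end{proof}

\subsection{Example: the $4_1$ knot}

We check the normalization on the two-tetrahedron triangulation, with peripheral
eigenvalues $(m,l)=(1,-1)$. By~\cite[Sec.2.9, 3.5]{GY} we have $c_1^2+c_2^2=c_1c_2$,
both chosen edges $e_\Delta$ carry the value $\pm c_2$, and
\[
F^\sigma_c(t)=
\begin{pmatrix}
c_2&c_1&0&-c_2\\ c_1&-c_2&-c_2&0\\ -c_2&c_1&c_2t&0\\ -c_1&-c_2&0&c_2t
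\end{pmatrix}.
\]
Its determinant is
$\pm c_2^2\big((c_1t-c_2)^2+(c_2t-c_1)^2\big)=\pm c_1c_2^3\,(t^2-4t+1)$. Dividing by
$J_2=\pm c_1c_2$ and $J_0=\pm c_2^2$ leaves the known torsion polynomial $t^2-4t+1$.

\section{Further discussion}

Theorem~\ref{thm.23} compares two triangulations only when they are joined by moves
along which no Ptolemy coordinate vanishes. Theorems~\ref{thm.tor}
and~\ref{thm.tordef} need no such path. They show that, up to the stated ambiguity,
the 1-loop polynomial depends only on $(M,\alpha,\rho)$, whether or not $\rho$ is
irreducible. In particular, the lower bound for the genus of a knot given by the
degree of the torsion polynomial~\cite{DFJ} can be read from the face-matrix of any
triangulation that carries $\rho$. Our argument says nothing about the sharpness of
that bound, nor about the $\BC^3$-polynomial of~\cite{DGY}.

\end{document}
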